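# High Frequency Scattering by a Classically Invisible Body without Absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of a plane wave by the Aleksenko–Plakhov polyhedron. Lakshtanov, Sleeman and Vainberg found the high frequency asymptotics of its cross sections for an absorbing boundary. For a real impedance they proved only an averaged statement. We show that the asymptotics hold without absorption and without averaging, at all high frequencies, for the Dirichlet condition, the Neumann condition and every real impedance. When the impedance is positive, so that the boundary carries surface waves, we assume that the angles of the polyhedron are rational multiples of $\pi$. Thus a fixed body with a fixed boundary condition is almost invisible along an explicit sequence of frequencies. The main step is to prove that the polyhedron does not trap waves exponentially. We also estimate the remainders.

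## 1. Introduction

Aleksenko and Plakhov [1] found a polyhedron $\mathcal O$ which does not deflect a parallel beam of light. Every ray that comes from a certain direction and meets $\mathcal O$ is reflected twice and leaves in its original direction. All these rays are delayed by the same amount, so one expects $\mathcal O$ to be almost invisible to waves of suitable frequencies.

Lakshtanov, Sleeman and Vainberg [6] obtained the high frequency asymptotics of the cross sections when the boundary absorbs energy. Almost invisibility requires zero absorption, and in that case they proved that the total cross section is small after averaging over the impedance. Whether the asymptotics hold for a fixed real impedance was left open in the remark following their Theorem 1. The present paper addresses this question.

The difficulty is the lack of an a priori estimate. Lakshtanov and Vainberg [7] proved estimates for Lipschitz obstacles after averaging over the frequency. Lafontaine, Spence and Wunsch [5] proved polynomial resolvent bounds outside a small set of frequencies. Bounds at all frequencies are known for non-trapping plane polygons with the Dirichlet or Neumann condition [2], and for a class of Dirichlet obstacles which contains $\mathcal O$ [4]. These bounds do not cover a real impedance on a three-dimensional polyhedron. Moreover, a positive impedance produces surface waves, which can be trapped for exponentially long times even by a ball.

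Let $r=(x,y,z)$, $\ell=\sqrt3/4$ and $0<\alpha<\pi/6$. Let $K$ be the union of the quadrilateral in the $(x,z)$-plane with vertices
$$(-\tfrac12,-\ell),\quad(-\tfrac14,0),\quad(-\tfrac12,\ell),\quad(-\tfrac12+\ell\tan\alpha,0)$$
and its image under $x\mapsto-x$. The obstacle of [6] is $\mathcal O=\{(x,z)\in K,\ -1\le y\le0\}$. Here $\alpha$ is the angle by which the outer sides are displaced; its value is not specified in [6]. The delay, denoted there by $\Delta$, equals $\ell$.

Put $\Omega=\mathbb R^3\setminus\mathcal O$, $L=\Delta+k^2$ and $p_0=(0,0,1)$. The scattered field is the outgoing solution of
$$Lu=0\ \text{ in }\Omega,\qquad(\partial_n+k\lambda)(u+e^{ikz})=0\ \text{ on }\partial\mathcal O,\tag{1}$$
where $n$ points into $\Omega$ and $\Im\lambda\ge0$. The value $\lambda=\infty$ stands for the Dirichlet condition. The scattering amplitude is defined by $u\sim|r|^{-1}e^{ik|r|}u_\infty(r/|r|)$. The total and transport cross sections are
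$$\sigma(k)=\int_{S^2}|u_\infty|^2dS,\qquad\sigma_T(k)=\int_{S^2}(1-\theta\cdot p_0)|u_\infty|^2dS.$$
Let $A=(i-2\lambda)/(i+2\lambda)$, with $A=-1$ for $\lambda=\infty$.

**Theorem 1.** *Let $\Im\lambda\ge0$ or $\lambda=\infty$. If $\lambda$ is real and positive, assume that $\alpha/\pi$ is rational. Then, as $k\to\infty$,*

1) $\sigma_T(k)\to0$;

2) $\sigma(k)=\frac12|A^2e^{ik\ell}-1|^2+o(1)$;

3) $\int_{S^2}\varphi|u_\infty|^2dS=\frac12|A^2e^{ik\ell}-1|^2\varphi(p_0)+o(1)$ *for every* $\varphi\in C(S^2)$.

**Consequence.** If in addition $\lambda$ is real or infinite, and $k_j=(2\pi j-2\arg A)/\ell$, then $\sigma(k_j)\to0$. Also $\sigma(k_j+\pi/\ell)\to2$, which is four times the geometrical cross section.

Theorem 1 of [6] is the case $\Im\lambda>0$. The next theorem estimates the remainders.

**Theorem 2.** *Let $\alpha$ be arbitrary and $\delta_k=(k^{-1}\log k)^{1/2}$. If $\Im\lambda>0$ or $\lambda=\infty$, then*
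$$\sigma_T(k)=O(\delta_k),\qquad\sqrt{\sigma(k)}=2^{-1/2}|A^2e^{ik\ell}-1|+O(\delta_k^{1/2}).$$
*If $\lambda$ is real and $N>0$, these estimates and statement 3) hold outside a set of frequencies whose intersection with $[j,j+1]$ has measure $O(j^{-N})$.*

**Remark.** When $\lambda>0$ and $\alpha/\pi$ is irrational, we do not know whether the exceptional set can be removed from the leading order asymptotics. This is the only case not covered by Theorem 1.

Section 2 describes the rays. Section 3 reduces both theorems to an a priori estimate and an approximation lemma, which is proved in Section 4. The a priori estimate is proved in Sections 5–7 for $\lambda\le0$, and Section 8 treats the surface waves. A Carleman estimate at an edge is deferred to the Appendix.

## 2. Geometrical optics rays

The faces in the planes $y=0$ and $y=-1$ are called *end faces*, and their edges are called *rims*. The other faces and edges are *lateral*. All edges are convex, except the two lateral edges where the displaced sides meet.

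The projection of $\mathcal O$ to the $(x,y)$-plane is $E=\{\frac14\le|x|\le\frac12,\ -1\le y\le0\}$, of area $1/2$. An incident ray over the left half of $E$ hits the face with normal $n=(\sqrt3/2,0,-1/2)$, and then the parallel face of the other prism. Reflection in these two planes takes $e^{ik\theta\cdot r}$, with $\theta$ near $p_0$, to
$$R(\theta)^2e^{ik\theta\cdot(x-3/4,\;y,\;z+\ell)},\qquad R(\theta)=\frac{in\cdot\theta+\lambda}{in\cdot\theta-\lambda},\qquad R(p_0)=A.\tag{2}$$
The right half is symmetric, so the two halves of $E$ are interchanged.

We shall also follow rays which meet edges. The closure of $\operatorname{conv}K\setminus K$ consists of four convex cells: two outer triangles, and two trapezoids separated by $z=0$. Suppose that a ray in $\operatorname{conv}\mathcal O$ travels over a cell and reaches a closed lateral face bounding this cell. We then reflect it in the plane of that face. A ray gliding along any face is continued straight on. We stop at vertices and at the concave edges.

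**Lemma 1.** *A ray which does not run along an edge can be continued, in at least one direction and with finitely many reflections, until it reaches a vertex or leaves $\operatorname{conv}\mathcal O$. A half-ray which meets no edge leaves $\operatorname{conv}\mathcal O$.*

**Proof.** Rays parallel to the $y$-axis leave directly. In each cell, the projection of any other ray is a billiard path in a sector, and it unfolds to a straight line. Hence it leaves the cell, unless it meets the apex. The apex belongs to the cell only for the triangles, and it can be met in only one of the two directions. In a trapezoid, each reflection increases the velocity component pointing away from $z=0$. So a ray which has left $z=0$ never returns there. A ray travelling in $z=0$ leaves this plane at its next reflection. ∎

We also note that the outward normal to $K$ at an interior point of a side does not meet $K$ again.

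## 3. Outline of the proof of Theorem 1

Let $\mathcal D$ consist of the functions $v\in H^1(\Omega)$ with $\Delta v\in L_2$ which satisfy the homogeneous boundary condition. Let $M(k)\ge1$ be the smallest constant such that
$$\|v\|\le M(k)\|Lv\|\quad\text{for all }v\in\mathcal D\text{ supported in }|r|\le20.\tag{3}$$
Unmarked norms are $L_2$ norms. The main part of the paper is the proof of the following estimate.

**Theorem 3.** *Let $\lambda$ be real, with $\alpha/\pi$ rational if $\lambda>0$. Then $M(k)=e^{o(k)}$.*

**Lemma 2.** *There are $c_0>0$ and functions $\Psi=\Psi_k$ on $S^2$ with*
$$\|\Psi\|^2=\tfrac12+O(k^{-1/2}),\qquad\int(1-\theta\cdot p_0)|\Psi|^2dS=O(k^{-1}),\tag{4}$$
*such that, if $k$ is large and $M(k)\le e^{c_0k}$, then*
$$\|u_\infty-(A^2e^{ik\ell}-1)\Psi\|^2\le C\big(k^{-1}\log(kM(k))\big)^{1/2}.$$

**Proof of Theorems 1 and 2.** For real $\lambda$, Theorem 1 follows from Theorem 3 and Lemma 2. For the remaining assertions it suffices to bound $M(k)$ by a power of $k$.

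If $\Im\lambda>0$, Green's formula gives $k\Im\lambda\|v\|_{\partial\mathcal O}^2\le\|Lv\|\|v\|$, as in [6]. Representing $v$ by volume and layer potentials gives $\|v\|\le k^C(\|Lv\|+\|v\|_{\partial\mathcal O})$. Together these bound $M(k)$ polynomially.

If $\lambda=\infty$, we use [4, Theorem 1.1]: the cut-off Dirichlet resolvent is $O(k)$ for a class of Lipschitz obstacles containing all those with $(y+\frac12)n_y\ge0$ on the boundary. Hence $M(k)=O(k)$.

For real $\lambda$ we exclude frequencies, in the spirit of [5]. Let $\nu_i(k)$ be the eigenvalues of the form $k^{-1}\|\nabla v\|^2-\lambda\|v\|^2_{\partial\mathcal O}-k\|v\|^2$ in $\Omega\cap\{|r|<20\}$, with the Dirichlet condition on the sphere. By the minimax principle, $\nu_i(k)+k$ is nonincreasing. By the trace inequality and Weyl's bound, only $O(j^3)$ of the $\nu_i$ fall below $1$ on $[j,j+1]$. Thus $\min_i|\nu_i(k)|\ge j^{-N-3}$ outside a set of measure $O(j^{-N})$ in this interval, and there $M(k)\le k^{N+3}$. ∎

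## 4. Asymptotics of the scattering amplitude

**Proof of Lemma 2.** Let $w$ be outgoing, satisfy the homogeneous boundary condition, and let $Lw=f$ be supported in $|r|\le5$. Then
$$\|w\|_{H^1(15<|r|<20)}\le Ck\|w_\infty\|+Ce^{-ck}\|w\|_{L_2(|r|<10)}.$$
This follows by separation of variables (cf. [3]). Modes of degree at most $10k$ are bounded for $|r|>15$ by their amplitudes at infinity, and higher modes decay exponentially between the radii $5$ and $10$. Applying (3) to a cut-off of $w$ gives $\|w\|_{L_2(|r|<10)}\le CM(\|f\|+k\|w_\infty\|)$ if $c_0<c$. Green's formula gives $k\|w_\infty\|^2\le\|f\|\|w\|_{L_2(|r|<5)}$. Therefore
$$\|w_\infty\|\le CM(k)\|f\|.\tag{5}$$

Following [7], we replace the plane wave by a wave of finite flux and use conservation of energy. Suppose that a superposition of plane waves with $L_2$ density has outgoing amplitude $\Psi$. Let $S\Psi$ be the outgoing amplitude of the corresponding total field. Green's formula gives $\|S\|\le1$.

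For $q$ in the plane $z=0$, define the Gaussian beam
$$B_q(r)=\Big(\frac k{2\pi}\Big)^2\int e^{ik\theta\cdot(r-q)-k|\theta'|^2}\chi(\theta')\,d\theta',\qquad\theta=\big(\theta',\sqrt{1-|\theta'|^2}\big),$$
where $\chi$ is a cut-off to a small neighborhood of $0$. Then $\int B_q\,dq=e^{ikz}$. Shifting the contour shows that, for bounded $z$, the beam is $O(k^Ce^{-ck\min(d^2,1)})$ at distance $d$ from its axis, with additional rapid decay for large $d$. The same holds for its derivatives. It also holds for the reflected beams, since $R(\theta)$ is analytic.

The outgoing amplitude of $B_q$ is $B_q^+=\frac{k\theta_3}{2\pi i}e^{-ik\theta\cdot q-k|\theta'|^2}\chi(\theta')$ for $\theta_3>0$, and zero otherwise. Put $\Psi_Y=\int_YB_q^+dq$. By Plancherel's formula, $\|\Psi_Y\|^2\le|Y|$. For a finite union $Y$ of rectangles, $\int_{|\zeta|>t}|\widehat{1_Y}|^2d\zeta=O(1/t)$. Hence $\Psi=\Psi_E$ satisfies (4), and for either half $Y$ of $E$,
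$$\int\min(1,k|\theta'|^2)|\Psi_Y|^2dS=O(k^{-1/2}).\tag{6}$$

Let $\delta\ge k^{-1/2}$ be small, let $Y_\delta$ be the $\delta$-neighborhood of $\partial E$, and write $\epsilon=k^Ce^{-ck\delta^2}$. Let $Y_0=[-3,3]^2$. Near $\mathcal O$, the field $\int_{Y_0}B_q\,dq$ is exponentially close to $e^{ikz}$, and $B_q=O(\epsilon)$ for $q\notin E\cup Y_\delta$. By (5),
$$u_\infty=(S-I)\Psi_{E\cup Y_\delta}+O(M\epsilon)=(S-I)\Psi_{E\setminus Y_\delta}+O(\sqrt\delta+M\epsilon).\tag{7}$$

For $q\in E\setminus Y_\delta$, the three legs of the ray stay at distance at least $c\delta$ from the edges and from the faces which they do not hit. Cut off $B_q$ and its two reflections $B_q',B_q''$ to thin neighborhoods of these legs, of width comparable to $\delta$, and add them. The sum $U$ satisfies the equation and the boundary condition up to $O(\epsilon)$ in $|r|<5$. The boundary error is smooth and supported inside two faces, so it can be moved to the right-hand side of the equation.

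In $3<|r|<4$, the field $U-B_q$ agrees up to $O(\epsilon)$ with $\chi_+(z)(B_q''-B_q)$, where $\chi_+$ is smooth, vanishes for $z\le0$ and equals $1$ for $z\ge1$. We join the two fields in this shell. The second is outgoing. Its error for $|r|>3$ is exponentially small and rapidly decreasing, and we remove this error with the free resolvent. Now (2) and (5) give
$$SB_q^+=R(\theta)^2e^{ik\ell\theta_3}B^+_{q+(3/4,0,0)}+O(M\epsilon)$$
on the left half of $E\setminus Y_\delta$, and symmetrically on the right half. Since $|R^2e^{ik\ell\theta_3}-A^2e^{ik\ell}|^2\le C\min(1,k|\theta'|^2)$, formulas (6) and (7) yield
$$u_\infty=(A^2e^{ik\ell}-1)\Psi_E+O(\sqrt\delta+M\epsilon).$$
It remains to take $\delta^2=Ck^{-1}\log(kM)$ with $C$ large. ∎

## 5. Exponentially small fields

From now on $\lambda$ is real, and we suppose that Theorem 3 is false. Then along a sequence $k\to\infty$ there are $v\in\mathcal D$, supported in $|r|\le20$, with
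$$\|v\|=1,\qquad\|Lv\|\le e^{-ck}.\tag{8}$$
A quantity is *tempered* if it is $O(k^C)$, and *negligible* if it is $O(e^{-ck})$ for some $c>0$. For functions, these terms refer to a local Sobolev norm of fixed order. By the energy inequality, $v$ is tempered in $H^1$, and it is locally negligible in $H^1$ wherever it is so in $L_2$. We shall show that $v$ is negligible everywhere, which contradicts (8).

The first tool is a form of the Rellich–Morawetz identity.

**Lemma 3.** *Let $w\in H^1$ have bounded support in a Lipschitz cone in $\mathbb R^\nu$ with apex $0$. Suppose that $(\Delta+\mu)w=f\in L_2$ and $(\partial_n+\beta)w=0$, where $\mu,\beta$ are real. Then*
$$\|\nabla w\|^2+\mu\|w\|^2=-\Re\langle f,\,2x\cdot\nabla w+(\nu-1)w\rangle.$$

**Proof.** Put $w_t(x)=w(e^tx)$, test the equation with $w_t-e^{-(\nu-1)t}w_{-t}$, and take real parts. After a change of variables the boundary terms cancel. The remaining terms of the form are $(1-e^{-t})\Re\langle\nabla w,\nabla w_t\rangle+\mu(e^t-1)\Re\langle w,w_t\rangle$. Divide by $t$ and let $t\to0$. ∎

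Thus $\chi v$ is negligible if $\Omega$ coincides with a cone near $\operatorname{supp}\chi$, if $\partial_n\chi=0$, and if $v$ is negligible near $\operatorname{supp}\nabla\chi$.

Next, for a tempered $w$ and a cut-off $\chi$ equal to $1$ near $x_0$, put
$$Tw(x,\xi)=\int e^{-k|x-x'|^2/2-ik\xi\cdot x'}\chi(x')w(x')\,dx'.$$
The point $(x_0,\xi_0)$ lies outside the *microsupport* $MS(w)$ if $Tw$ is uniformly negligible near it. We use two standard facts; see [8, Chapters 3–4] and [11].

**(a)** For a polynomial $P$,
$$MS(P(D/k)w)\subset MS(w)\subset MS(P(D/k)w)\cup\{P(\xi)=0\}.$$
If $(\Delta+\kappa^2k^2)w=f$ with $\kappa>0$, then outside $MS(f)$ the set $MS(w)$ is invariant under the flow $(x,\xi)\mapsto(x+t\xi,\xi)$.

**(b)** Up to a power of $k$ and a constant, $\chi w\mapsto Tw$ is an isometry. Hence $\langle w_1,w_2\rangle$ is negligible if $Tw_2$ is negligible outside a compact set disjoint from $MS(w_1)$.

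We call a tempered $w$ an *approximate solution* if $(\Delta+\kappa^2k^2)w$ is negligible. Convolution with a fundamental solution shows that it is locally an exact solution plus a negligible term. This gives a third fact.

**(c)** An approximate solution in a ball of radius $d\ge1/k$ is, in the concentric ball of radius $d/2$, a superposition of real plane waves with tempered density, up to $O(k^Ce^{-ckd})$.

To see this, expand in spherical harmonics. By the Debye asymptotics, the terms of degree at most $0.9\kappa kd$ have tempered coefficients, and the others are exponentially small in the smaller ball. It follows that $Tw$ is negligible for large $|\xi|$. So an approximate solution is negligible near any point over which $MS(w)$ is empty. Also, its restrictions to parallel hyperplanes have microsupport in the projection of $MS(w)$, locally uniformly.

The next lemma is a variant of Kashiwara's watermelon theorem (see [11]).

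**Lemma 4.** *Let $\omega$ be a unit vector. Suppose that $e^{-tk\omega\cdot x}w$ is tempered near $0$, uniformly for $0\le t\le c$. Then the fiber of $MS(w)$ over $0$ is invariant under translations by multiples of $\omega$.*

**Proof.** The function $\Phi(\xi)=Tw(0,\xi)$ is entire, and $|Tw(x,\xi)|=e^{-k|x|^2/2}|\Phi(\xi+ix)|$. So $(0,\xi_0)\notin MS(w)$ exactly when $\Phi$ is negligible in a complex neighborhood of $\xi_0$. Assume this. For $\xi$ near $\xi_0$, consider the subharmonic function $h(\zeta)=k^{-1}\log|\Phi(\xi+\zeta\omega)|$.

Up to errors $C|\Im\xi|+o(1)$ on bounded sets, we have $h\le0$ for $-c\le\Im\zeta\le0$ and $h\le(\Im\zeta)^2/2$ for $\Im\zeta\ge0$. Also $h\le-c_1<0$ near $\zeta=0$. Fix a real $\zeta_0$. The two-constants theorem improves the first bound to $h\le-c_2|\Im\zeta|$ just below the real axis near $\zeta_0$. The mean of $h$ over a circle of small radius $\rho$ about $\zeta_0$ is therefore at most $\rho^2-c_3\rho+C|\Im\xi|+o(1)$. Fix $\rho<c_3/2$ and then restrict $|\Im\xi|$. We find that $\Phi$ is negligible near $\xi_0+\zeta_0\omega$. ∎

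The last lemma of this section is proved in the Appendix. In it, $s$ is the coordinate along the edge of a dihedral angle of opening less than $2\pi$, and $\rho$ is the distance to the edge.

**Lemma 5.** *For every sufficiently small $a>0$ there is $\Lambda$ with the following property. Let $w$ be $O(\tau^C)$ in $H^1$ on the part $\{|s|<1,\ \rho<2a\}$ of the angle, and let $(\partial_n+\tau\lambda)w=0$ on the faces. Suppose that*
$$\|(\Delta+\tau^2)w\|+\|w\|_{H^1(\rho>a)}=O(e^{-\Lambda\tau}),\qquad\tau\to\infty.$$
*Then $\|w\|_{L_2(|s|<1/4)}=O(e^{-c\tau})$ for some $c>0$.*

Finally, we use the classical reflection principle for the impedance condition (see, e.g., [12]). For a face $F$ with normal $n$, put $W_F=(n\cdot\nabla+k\lambda)v$ in $\Omega$. Let $W_F^o$ be its odd extension across the plane of $F$. It is an approximate solution near interior points of $F$. We recover $v$ from
$$v(r)=e^{k\lambda s}v(r+sn)-\int_0^se^{k\lambda s'}W_F(r+s'n)\,ds'.\tag{9}$$

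## 6. The field near the vertices

**Lemma 6.** *The function $v$ is negligible in a neighborhood of each vertex of $\mathcal O$.*

**Proof.** By symmetry we may take a vertex in the plane $y=0$, and we move the origin to it. Write $X=(x,z)$ and $W=(\partial_y+k\lambda)v$. The trace $w=W|_{y=+0}$ is tempered in $H^{-1/2}$ and vanishes inside $K$.

*Step 1: the spectrum of $w$.* For $y>0$ let $\hat v(\xi,y)=\int e^{-ik\xi\cdot X}v\,dX$. Then $\hat v_{yy}+k^2(1-|\xi|^2)\hat v$ is negligible, and $\hat v=0$ for large $y$. Integrating down to $y=0$ loses at most a factor $k^Ce^{Ck\sqrt\gamma}$ when $|\xi|\le1+\gamma$. So, for small $\gamma>0$, both $\hat v$ and $\hat v_y$ are negligible in this disc. For $y>0$ we obtain
$$\|v(\cdot,y)\|\le k^Ce^{-cky},\qquad\hat W(\xi,y)=e^{-ky\sqrt{|\xi|^2-1}}\,\hat w(\xi)+\text{negligible}.\tag{10}$$

*Step 2: $MS(w)$ is empty over the vertex.* Take a point of the plane at distance $d\ge1/k$ from $K$. In this step, $\approx$ means equality up to $O(k^Ce^{-ckd})$. By (c), within distance $d/2$ of this point, $w\approx w_1$, where $w_1$ is a tempered superposition of waves $e^{ik\xi\cdot X}$ with $|\xi|\le1$.

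Let $m(\xi)$ be the convolution of the indicator of $|\xi|\le1+\gamma/2$ with the normalized Gaussian $\mathrm{const}\cdot e^{-kd|\xi|^2/4}$. The kernel of $m(D/k)$ is $O(k^2e^{-k|X|^2/d})$. Hence, within distance $d/4$ of the point,
$$w\approx w_1\approx m(D/k)w_1\approx m(D/k)w\approx0,$$
where the last relation comes from Step 1.

Thus $w$ decays like $e^{-ck\operatorname{dist}(X,\partial K)}$. Let $\omega$ be a unit vector with $\omega\cdot X\ge0$ on both sides of $K$ issuing from the vertex. Then $-\omega\cdot X\le\operatorname{dist}(X,\partial K)$ near $0$, so Lemma 4 applies. There are two linearly independent such vectors, and $(0,0)\notin MS(w)$ by Step 1. Hence the fiber over $0$ is empty.

*Step 3: decay away from the edges.* Let $\mathcal C$ be the cone which coincides with $\Omega$ near $0$. Call a function *flat* on a bounded set $G$ if, for every $\Lambda$ and every fixed $t\in(0,t_\Lambda)$, its norm on $tG$ is $O(e^{-\Lambda kt})$.

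We claim that $W$ is flat on balls $G\Subset\{y>0\}$. Fix $\Lambda>2$. By Step 2, there is $b>0$ such that $MS(w)$ misses $\{|X|\le b,\ |\xi|\le\Lambda+1\}$. Using (b), write $w$ as a superposition of Gaussian packets centered at points $(X',\xi)$, and apply (10).

- Packets in the set just mentioned, and those with $|\xi|\le1+\gamma/2$, have negligible coefficients.
- Packets with $|\xi|\ge\Lambda+1$ contribute $O(k^Ce^{-ky\sqrt{\Lambda^2-1}})$ plus a negligible term.
- For the other packets, $|X'|\ge b$ and the square root in (10) is analytic near $\xi$. A small shift of the contour makes their contribution negligible for small $|X|$ and $y$.

The negligible terms have rates independent of small $t$. This proves the claim.

If $(\Delta+\tau^2)f=0$, then $e^{\tau x_4}f$ is harmonic in four variables. So, for concentric balls $G_1\Subset G_2\Subset G_3$, the three-ball inequality gives
$$\|f\|_{G_2}\le Ce^{C\tau}\|f\|_{G_1}^\vartheta\|f\|_{G_3}^{1-\vartheta},\qquad0<\vartheta<1.$$
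With $\tau=kt$, this shows that flatness of an approximate solution spreads through connected open sets. In particular, $W$ is flat on compact subsets of $\mathcal C$.

Take a ball whose translates in $y$ all lie compactly in $\mathcal C$, and use (9) with $n=(0,1,0)$. If $\lambda>0$, take $s=-Nt$. If $\lambda\le0$, take $s=Nt$ and use (10). In both cases the first term in (9) is $O(k^Ce^{-cNkt})$ and the integral is flat. Since $N$ is arbitrary, $v$ is flat on this ball, and hence on compact subsets of $\mathcal C$. The three-ball inequality for $W_F^o$, followed by (9), extends this up to the open faces.

*Step 4: the edges and the vertex.* Rescale by $t$. On each of the three edges, apply Lemma 5 with $\tau=kt$ at the point at distance $2t$ from the vertex. By Step 3, its hypotheses hold for a fixed small $t$. So $v$ is negligible in a whole spherical shell about $|r|=2t$. Lemma 3 with a radial cut-off shows that $v$ is negligible inside this shell. ∎

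## 7. The field away from the edges

**Lemma 7.** *The function $v$ is negligible on compact subsets of $\Omega$, and each $W_F$ is negligible near interior points of $F$.*

**Proof.** Call $(r,\xi)$ *bright* if $r\in\Omega$ and $(r,\xi)\in MS(v)$, or if $r$ is interior to a face $F$ and $(r,\xi)\in MS(W_F^o)$. By (c), it suffices to show that there are no bright points.

By (a), bright points have $|\xi|=1$, and brightness is constant along straight rays, including gliding ones. It is preserved by reflection inside a face, because $i\xi\cdot n+\lambda\ne0$ for a transversal ray. There are no bright points near the vertices, by Lemma 6. There are none outside $\operatorname{conv}\mathcal O$, because $v$ has bounded support. In view of Lemma 1, it remains to show that brightness is preserved at a convex edge.

Let $r_0$ be an interior point of a convex edge with unit direction $e$, and let $F$ be an adjacent face. We also write $n$ for the normal coordinate. Near $r_0$ the half-space $n>0$ lies in $\Omega$, and
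$$LW_F^o=2w\otimes\delta'(n)+\text{negligible},\tag{11}$$
where the trace $w=W_F|_{n=+0}$ vanishes on $F$. Fix $\xi_e\in(-1,1)$.

First, there is a unit vector $\xi$ with $\xi\cdot e=\xi_e$ and $\xi\cdot n>0$ such that neither the ray leaving $r_0$ in direction $\xi$ nor the incoming ray that reflects into it is bright. By Lemma 1, it is enough that these two half-rays meet no further edge. The edges have countably many mirror images, and the directions from $r_0$ to each image lie on a great circle. If $\xi_e\ne0$, this excludes only countably many $\xi$. If $\xi_e=0$ and the edge is lateral, the rays stay in a plane $y=\mathrm{const}$, and again only countably many meet an edge. If $\xi_e=0$ and the edge is a rim, the rays leave directly, by the observation at the end of Section 2.

For this $\xi$ and small $a>0$, the points $(r_0\pm a\xi,\xi)$ are outside $MS(W_F^o)$. Let $\xi_T$ be the tangential part of $\xi$. Take a Gaussian packet in the plane $n=0$, centered near $(r_0,\xi_T)$. By Fourier transformation, it equals, up to a negligible term, $\partial_nZ$ for a Gaussian beam $Z$ composed of plane waves with directions near $\xi$. Let $\chi_a$ be the indicator of $|(r-r_0)\cdot\xi|\le a$, smoothed by a Gaussian of variance $1/k$. Then $L(\chi_aZ)$ is exponentially concentrated near the two points $(r_0\pm a\xi,\xi)$. Pair (11) with $\chi_aZ$ and use (b). This gives $(r_0,\xi_T)\notin MS(w)$.

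Since $w$ vanishes on a half-plane, Lemma 4 now shows that $MS(w)$ contains no $(r_0,\zeta)$ with $\zeta\cdot e=\xi_e$. By (11) and (a), the set $MS(W_F^o)$ propagates straight through $r_0$ in every direction not parallel to $e$. For a ray transversal to $F$, this is the required reflection law.

A gliding ray continues to points $(r,\xi)\in MS(W_F^o)$ with $r\in\Omega$ in the plane of $F$. These points are in $MS(v)$. Otherwise, as $\xi$ is the only unit vector with tangential part $\xi$, the restriction property following (c) would exclude them from $MS(W_F^o)$. ∎

**Proof of Theorem 3 for $\lambda\le0$.** Lemma 7 and (9), with a small $s>0$, show that $v$ is negligible up to the open faces. Near each edge, multiply $v$ by a cut-off $\chi_1(s)\chi_2(\rho)$, where $\chi_1$ varies only in the neighborhoods given by Lemma 6. By Lemma 3, $v$ is negligible near the edge. This contradicts (8). ∎

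## 8. Positive impedance

Let $\lambda>0$ and $\kappa=\sqrt{1+\lambda^2}$. What remains of $v$ consists of surface waves, which are partly reflected and partly transmitted at the edges. From $v$ we construct a space of such waves of dimension at least $ck$. We then show that this space has dimension $o(k)$. The construction uses the familiar integral of motion of rational billiards [13]. The upper bound is modeled on the use of non-periodicity in two-term Weyl asymptotics [10].

**Amplitudes of the surface waves.** Fix a small $b>0$ such that $v$ is negligible within $5b$ of the vertices, and then fix $a\ll b$. Let $F_a$ be the set of points of a face $F$ at distance at least $a$ from $\partial F$. If $\Delta_F$ is the Laplacian along $F$, then
$$(\Delta_F+\kappa^2k^2)v=Lv-(\partial_n-k\lambda)W_F.$$
By Lemma 7 and (9), near $F_{a/4}$ we have
$$v=e^{-k\lambda n}g_F+\text{negligible},\qquad(\Delta_F+\kappa^2k^2)g_F=0,\tag{12}$$
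with $g_F$ tempered.

For an edge $e$ of $F$, use the coordinate $s\in[0,|e|]$ along $e$ and the distance $t$ from $e$ in $F$. Let $\chi_e(s)$ be supported in $(b,|e|-b)$ and equal to $1$ on $[2b,|e|-2b]$. For $a/2\le t\le2a$, put
$$G(\xi,t)=(k/2\pi)^{1/2}\int e^{-iks\xi}\chi_eg_F\,ds.$$
The lines $t=\mathrm{const}$ run into regions where $g_F$ is negligible. By (a), $MS(g_F)$ has no direction parallel to $e$ over these lines. By compactness and (c), $G$ and $G_t$ are negligible on $|\xi|\ge\kappa-2\gamma$, for some $\gamma>0$.

Let $I=[-\kappa+\gamma,\kappa-\gamma]$ and $\eta=\sqrt{\kappa^2-\xi^2}$. On $I$, equation (12) gives
$$G=\eta^{-1/2}\big(d^+(\xi)e^{ik\eta t}+d^-(\xi)e^{-ik\eta t}\big)+\text{negligible},\tag{13}$$
where $d^\pm$ are defined by matching the Cauchy data at $t=a$. We set $d^\pm=0$ outside $I$. The two faces adjacent to $e$ give a function $d_e=(d_e^+,d_e^-)$ with values in $\mathbb C^2\oplus\mathbb C^2$. Let $d$ be the collection of all $d_e$.

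For some $e,F,t$, which may depend on $k$,
$$\|G(\cdot,t)\|\ge e^{-o(k)}.\tag{14}$$
Otherwise, along a subsequence, $v$ would be negligible where $a<\rho<2a$ around every edge. Lemma 3, applied first at the edges and then at the faces, would contradict (8).

The next lemma expresses conservation of flux at an edge.

**Lemma 8.** *For each edge there are nonnegative Hermitian forms $Q_\xi$ on $\mathbb C^4$, measurable in $\xi\in I$ and independent of $k$, such that $\int_IQ_\xi(d_e(\xi))\,d\xi$ is negligible. If $\xi\ne\pm1$ and $Q_\xi(\mathbf d)=0$, then $|\mathbf d^+|=|\mathbf d^-|$.*

**Proof.** Let $X$ be $k$ times the variable transversal to the edge; it ranges over a sector. In this proof $t,n$ are also rescaled. Let $H=-\Delta$ in the sector, with the condition $(\partial_n+\lambda)w=0$, and let $\mu=1-\xi^2>-\lambda^2$.

For $\mathbf d\in\mathbb C^4$, let $\Phi\mathbf d$ be the sum over the two sides of
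$$\chi_0(t)\chi(n/t)\,\eta^{-1/2}(\mathbf d_F^+e^{i\eta t}+\mathbf d_F^-e^{-i\eta t})e^{-\lambda n}.$$
Here $\chi_0$ vanishes for $t\le1$ and equals $1$ for $t\ge2$, and $\chi$ is a cut-off to a small neighborhood of $0$. Then $(H-\mu)\Phi\mathbf d$ decays exponentially. For a small fixed $\delta>0$, set
$$Q_\xi(\mathbf d)=\inf_V\|e^{\delta|X|}(H-\mu)(\Phi\mathbf d+V)\|^2,$$
where $V$ runs over the compactly supported functions in the domain of $H$. This is a Hermitian form, upper semicontinuous in $\xi$.

Let $U(\xi,X)$ be the Fourier transform of $\chi_ev$ along the edge. By (12), (13) and Lemma 7, $U-\Phi d_e$ is negligible for $ak<|X|<2ak$, in the $L_2(I)$ sense. Cut it off radially in this annulus and take the result as $V$. This proves the first assertion if $\delta$ is small.

Now let $Q_\xi(\mathbf d)=0$. We claim that $(H-\mu)(\Phi\mathbf d+V)=0$ for some $V$ in the domain of $H$. If $\mu>0$, a minimizing sequence is bounded in $H^1$ by Lemma 3, and we take a weak limit.

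If $\mu<0$, take a positive smooth function $\varrho(X)$ which, for large $|X|$, is homogeneous of degree one and equals $t$ near each side. For small $\delta'>0$,
$$\|e^{\delta'\varrho}V\|_{H^1}\le C\|e^{\delta'\varrho}(H-\mu)V\|+C\|V\|_{L_2(|X|<C)}.\tag{15}$$
Indeed, in a half-plane the conjugated operator has the symbol $(\zeta+i\delta')^2+\nu-\mu$. Here $\zeta\in\mathbb R$, and $\nu$ lies in the spectrum $\{-\lambda^2\}\cup[0,\infty)$ of the normal operator. This symbol is bounded away from zero if $0<\delta'^2<|\mu|$. Away from the sides, the conjugated operator is coercive. A conic partition of unity, whose derivatives are $O(1/|X|)$, gives (15). By (15) and Rellich's compactness theorem, $H-\mu$ has closed range in the weighted space. The claim follows.

By Green's formula, $\Phi\mathbf d+V$ has zero flux through large circles. Since $V\in H^1$, this flux equals $(|\mathbf d^+|^2-|\mathbf d^-|^2)/(2\lambda)$. ∎

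**A large space of surface waves.** Choose an integer $N$ such that all angles of all faces are multiples of $\pi/N$. This is where rationality is used. Let $P$ be the polynomial with $P(\kappa\cos\phi)=\cos2N\phi$. For a unit vector $\theta$ in the plane of a face,
$$P(\kappa\theta\cdot e)\ \text{ is the same for all edge directions }e\text{ of that face}.\tag{16}$$
Let $\varepsilon>0$ be small, $m=\lfloor\varepsilon k\rfloor$ and $\varepsilon'=\varepsilon\log(1/\varepsilon)$. For a polynomial $p$ of degree less than $m$, put $d^p(\xi)=p(P(\xi))\,d(\xi)$. Let $|p|$ be the Euclidean norm of the coefficients of $p$.

**Lemma 9.** *There is a space $\mathcal P$ of such polynomials, with $\dim\mathcal P\ge m/2$, on which $|p|\le e^{C\varepsilon'k}\|d^p\|$. The constant $C$ is independent of $\varepsilon$.*

**Proof.** If $p$ is monic, Cartan's lemma gives $|p(P(\xi))|\ge(c\varepsilon)^{2Nm}$ outside a set $\Sigma\subset\mathbb R$ of measure at most $\varepsilon$. Nazarov's inequality [9] states that
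$$\|f\|\le Ce^{C|J||J'|}\|\hat f\|_{L_2(\mathbb R\setminus J')}$$
whenever $\operatorname{supp}f\subset J$ and $J,J'$ have finite measure. Apply it to $\chi_eg_F(\cdot,t)$ with $J'=k\Sigma$. By (13) and (14), $\|d\|_{L_2(I\setminus\Sigma)}\ge e^{-C\varepsilon k}$ for small $\varepsilon$ and large $k$. Hence $\|d^p\|\ge e^{-C\varepsilon'k}$ for every monic $p$.

Gram–Schmidt orthogonalization now shows that the product of the $m$ singular values of $p\mapsto d^p$ is at least $e^{-C\varepsilon'km}$. Each is at most $k^C$, since $|P|\le1$ on $I$. So at least half of them exceed $e^{-3C\varepsilon'k}$. ∎

If $p\in\mathcal P$ and $\|d^p\|=1$, then $p\circ P=O(e^{C\varepsilon'k})$ on bounded complex sets. The negligible errors used below have rates independent of $\varepsilon$. We fix $\varepsilon$ so small that they remain negligible after multiplication by such factors. The following lemma then contradicts Lemma 9 and completes the proof of Theorem 3.

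**Lemma 10.** $\dim\mathcal P=o(k)$.

**Proof.** Take any sequence $p=p_k\in\mathcal P$ with $\|d^p\|=1$. A *node* is a triple $(e,s,\xi)$ with $s\in\mathbb R$ and $\xi$ interior to $I$. It has four *legs*: in each adjacent face, an outgoing and an incoming ray through the point $(s,0)$, with directions $(\xi,\pm\eta)/\kappa$.

Along a subsequence, define the *profile* at the node as the weak limit in $L_2(\mathbb R;\mathbb C^4)$ of
$$\zeta\mapsto k^{-1/4}e^{i\sqrt k\,s\zeta}\,d_e^p(\xi+\zeta/\sqrt k).$$
The *mass* of a leg is the squared norm of the corresponding component. Test functions rescaled at different nodes are asymptotically orthogonal. So the masses over any countable set of nodes have sum at most $1$.

*Step 1: conservation at a node.* Let $\Pi(\xi)$ be the orthogonal projection onto $(\ker Q_\xi)^\perp$. Call $\xi\ne\pm1$ *regular* if, for every edge, it is a Lebesgue point of $\Pi$ and a density point of one of the sets $\{\xi':Q_{\xi'}\ge j^{-1}\Pi(\xi')\}$, $j\in\mathbb N$. Almost every $\xi$ is regular. By Lemma 8, $\int Q_\xi(d_e^p)\,d\xi\to0$. Testing against bounded functions of compact support shows that the profile at a regular node takes values in $\ker Q_\xi$. Hence the total outgoing and incoming masses at such a node are equal.

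*Step 2: conservation along a face.* Consider an outgoing leg in a face $F$. Let $x_0$ be a point on it, let $\vartheta_0$ be its polar angle, and write $\theta=(\cos\vartheta,\sin\vartheta)$. For a Hermite function $h$ and a small fixed $\gamma'$, put
$$Z(x)=k^{3/4}\int_{|\vartheta-\vartheta_0|<\gamma'}e^{ik\kappa\theta\cdot(x-x_0)}\,\overline{p(P(\kappa\theta\cdot e))}\;h\big(\sqrt k(\vartheta-\vartheta_0)\big)\,d\vartheta.$$
This solves the same equation as $g_F$. By a shift of the contour, it is negligible on bounded sets at a fixed distance from the line of the leg. Let $o$ be the origin of the coordinates $(s,t)$. By (13), the flux $\int(\bar Z\partial_tg_F-g_F\partial_t\bar Z)\chi_e\,ds$ through $t=a$ equals, up to a negligible term,
$$2ik\sqrt{2\pi}\int\eta^{1/2}d^{p,+}(\kappa\theta\cdot e)\,e^{ik\kappa\theta\cdot(x_0-o)}\,k^{1/4}h\big(\sqrt k(\vartheta-\vartheta_0)\big)\,d\vartheta.\tag{17}$$
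Since $|d\xi|=\eta\,|d\vartheta|$, the integrals in (17) converge, apart from a constant phase, to the Hermite coefficients of a unitary image of the profile of the leg. The unitary map is a dilation followed by multiplication by a quadratic phase. So the squared moduli of the limits add up to the mass.

If the leg crosses $t=a$ at a point with $s\notin[3b,|e|-3b]$, the flux is negligible and the mass is zero. Otherwise, follow the leg in $F_a$ and apply Green's formula to $g_F$ and $Z$ in a thin strip about it. If the leg comes within $3b$ of a vertex, its mass is again zero.

In the remaining case the leg reaches the line $t=a$ belonging to another edge. The chords of $F_a$ which avoid the open $3b$-discs about the vertices form a compact family transversal to the sides. So the width of the strip and $\gamma'$ can be chosen uniformly. By (16), the flux at the second line is given by (17) with the incoming amplitude $d^{p,-}$ of the second edge. The two fluxes agree up to a negligible term.

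Thus every outgoing leg of positive mass is an incoming leg of another node, with the same mass. The same argument applies backwards.

*Step 3: almost every profile vanishes.* Join nodes by the chords of Step 2. The component of a given node is countable, and we pass to a subsequence for which all its profiles exist. Within a component, $\arccos(\xi/\kappa)$ changes only by signs and multiples of $\pi/N$. So, for almost every initial $\xi$, all nodes of the component are regular.

Suppose that an outgoing leg of the initial node has positive mass. Let $\mathcal N$ consist of its endpoint and all nodes reachable from that endpoint along outgoing legs of positive mass. No mass leaves $\mathcal N$. The total mass is finite, so summing Step 1 over $\mathcal N$ shows that no mass enters $\mathcal N$ either. Hence the initial node lies in $\mathcal N$, and the leg belongs to a closed path.

Both reflection and transmission preserve $\xi$. The closed path therefore unfolds to a straight segment, which joins a point to its image under one of countably many plane isometries. This isometry preserves the direction of the segment. It is thus a translation or a glide reflection, and it determines this direction up to sign. So closed paths occur for only countably many $\xi$. For almost every $\xi$, all outgoing masses vanish, and by Step 1 the whole profile vanishes.

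*Step 4: counting.* Let $\varphi_{s,\xi}(\xi')=(k/\pi)^{1/4}e^{-iks\xi'-k(\xi'-\xi)^2/2}$. Give $\mathcal P$ the norm $\|d^p\|$. Let $D_k(s,\xi)$ be the sum, over all scalar components of $d^p$, of the squared norms of the functionals $p\mapsto\langle d^p,\varphi_{s,\xi}\rangle$. Then $D_k\le C$. The sequence $p_k$ above was arbitrary, so $D_k\to0$ almost everywhere. Plancherel's formula, summed over an orthonormal basis, gives
$$\dim\mathcal P=\frac k{2\pi}\iint D_k(s,\xi)\,ds\,d\xi.\tag{18}$$
A bounded region contributes $o(k)$, by dominated convergence. It remains to show that the complement of a large bounded region contributes $o(1)\dim\mathcal P$. This is clear for large $|\xi|$.

For large $|s|$, write
$$d^{p,\pm}=\tfrac12\,1_I\,e^{\mp ik\eta a}\,p(P)\big(\eta^{1/2}G\pm(ik)^{-1}\eta^{-1/2}G_t\big)\big|_{t=a}.$$
With a negligible error, replace $1_I$ by $\chi_1\chi_2$. Here $\chi_1$ is the convolution of $1_I$ with $(k/\pi)^{1/2}e^{-k\xi^2}$, and $\chi_2\in C_0^\infty(-\kappa,\kappa)$ equals $1$ on $I$. Shifting the contour to $\Im\xi=\pm\frac12$ shows that the convolution kernel of the multiplier $\chi_1p(P)$ is negligible in $L_1(|s|\ge1)$. So $\chi_1p(P)G$ and $k^{-1}\chi_1p(P)G_t$, which have bounded norms, are Fourier transforms of functions negligible for $|s|\ge3$. The remaining multipliers $\chi_2\eta^{\pm1/2}e^{\mp ik\eta a}$ have kernels $O((k|s|)^{-\infty})$ for large $|s|$. This proves the required bound, uniformly for $\|d^p\|=1$, and (18) gives $\dim\mathcal P=o(k)$. ∎

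## 9. Appendix

**Proof of Lemma 5.** Multiply the transversal and longitudinal variables by $\tau$, and call them $X$ and $S$. The operator becomes $\Delta+1$, and the boundary condition becomes $(\partial_n+\lambda)w=0$. We work in $|X|,|S|\le\tau$. Write $\langle X\rangle=(1+|X|^2)^{1/2}$, and let $d(X)$ be the distance to the sides of the sector.

*The weight.* Put $\psi_0=\langle X\rangle-\langle X\rangle^{1/2}$. Its Hessian is at least $c\langle X\rangle^{-3/2}$ in the radial direction and at least $c\langle X\rangle^{-1}$ in the angular direction.

Near side $j$, with coordinates $(t,n)$, put $\psi_j=\chi_0(t)\chi(n/t)\langle n\rangle$, using the cut-offs from the proof of Lemma 8. For large $|X|$, where $\chi'\ne0$, the function $\psi_j$ is homogeneous of degree one up to a symbol of order $-1$. Hence
$$\psi_j''-\chi_0\chi\langle n\rangle^{-3}dn^2$$
lies between $-C\psi_0''$ and $C\psi_0''$. For small $\varepsilon_1>0$, the function $\psi=\psi_0+\varepsilon_1(\psi_1+\psi_2)$ therefore satisfies
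$$\psi''\ge\tfrac12\psi_0''+\varepsilon_1\sum_j\chi_0\chi\langle n\rangle^{-3}dn^2,\qquad|\nabla\psi|\le C,\qquad|\Delta^2\psi|\le C\langle d\rangle^{-3},$$
and $\partial_n\psi=0$ on the sides.

Let $Y=\nabla\psi+X/\tau$. Its radial component is at least $c\min(|X|,1)$. Where $\chi_0\chi=1$, its normal component is at least $\varepsilon_1n/\langle n\rangle$. Elsewhere, either $|X|$ is bounded or $d$ is comparable to $|X|$. It follows that
$$\psi''(Y,Y)\ge c\,d^2\langle d\rangle^{-5}.\tag{19}$$

For large $\beta$, put $J(f)=\int\big(\psi''(\nabla_Xf,\nabla_X\bar f)+\beta^2\psi''(Y,Y)|f|^2\big)$. Then
$$\int\langle d\rangle^{-3}|f|^2+\int_\partial|f|^2\le C\beta^{-1/2}J(f),\tag{20}$$
where $\int_\partial$ is the integral over the faces. Indeed, (19) controls the region $d\ge\beta^{-1/2}$. For the remaining layer and the boundary, integrate from that region along transversal segments of length $O(\beta^{-1/2})$. We use normal segments for large $|X|$, where $\psi''\ge c\,dn^2$ in the layer. For bounded $|X|$, the Hessian controls the whole transversal gradient.

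*The Carleman estimate.* Let
$$\phi=\beta\Big(\psi(X)+\frac{|X|^2-\varepsilon_0S^2}{2\tau}\Big).$$
Then $e^\phi(\Delta+1)e^{-\phi}=P_1-P_2$, where $P_1=\Delta+|\nabla\phi|^2+1$ and $P_2=2\nabla\phi\cdot\nabla+\Delta\phi$. Since $\partial_n\phi=0$, multiplication by $e^\phi$ preserves the boundary condition. For compactly supported $f$ satisfying this condition,
$$-2\Re\langle P_1f,P_2f\rangle=4\int\big(\phi''(\nabla f,\nabla\bar f)+\phi''(\nabla\phi,\nabla\phi)|f|^2\big)-\int\Delta^2\phi\,|f|^2-\int_\partial(\partial_n\Delta\phi+2\lambda\phi_{nn})|f|^2.$$
This identity needs only $f\in H^1$ and $\Delta f\in L_2$. As in Lemma 3, it is obtained by differentiating the quadratic form along a flow, here that of $\nabla\phi$, which preserves the dihedral angle.

The boundary coefficient is $O(\beta)$. By (20), for large $\beta$ the last two integrals are absorbed by $\beta J(f)$. Hence
$$\|(P_1-P_2)f\|^2\ge\|P_1f\|^2+3\beta J(f)+\frac{4\beta}\tau\int\Big(\beta^2|Y|^2|f|^2-\varepsilon_0|f_S|^2-\varepsilon_0^3\beta^2|f|^2\Big).$$
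Pairing $P_1f$ with $f$ gives
$$\|\nabla f\|^2\le C\beta^2\|f\|^2+C\int_\partial|f|^2+\|P_1f\|^2.$$
Also $|Y|\ge c$ for $|X|\ge1$, while (20) controls the region $|X|\le1$ and the boundary term. Fix $\varepsilon_0$ small and $\beta$ large. For large $\tau$ we obtain
$$\|f\|^2\le C\tau\|(P_1-P_2)f\|^2.\tag{21}$$

*Conclusion.* Apply (21) to $f=e^\phi\chi_1(s)\chi_2(\rho)w$, where $\chi_1$ varies in $\frac12<|s|<1$ and $\chi_2$ varies in $a<\rho<2a$. On $|s|\le\frac14$ we have $\phi\ge-\beta\tau\varepsilon_0/32$. On the support of $\chi_1'$ we have $\phi\le\beta\tau(Ca-\varepsilon_0/8)+O(1)$. So the commutator with $\chi_1$ gives an exponentially small contribution if $Ca<\varepsilon_0/16$. Since $|\phi|\le C\beta\tau$, the source and the commutator with $\chi_2$ give exponentially small contributions once $\Lambda$ is large enough. ∎

## References

[1] A. Aleksenko, A. Plakhov, Bodies of zero resistance and bodies invisible in one direction, *Nonlinearity* 22 (2009), 1247–1258.

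[2] D. Baskin, J. Wunsch, Resolvent estimates and local decay of waves on conic manifolds, *J. Differential Geom.* 95 (2013), 183–214.

[3] N. Burq, Décroissance de l'énergie locale de l'équation des ondes pour le problème extérieur et absence de résonance au voisinage du réel, *Acta Math.* 180 (1998), 1–29.

[4] S. N. Chandler-Wilde, E. A. Spence, A. Gibbs, V. P. Smyshlyaev, High-frequency bounds for the Helmholtz equation under parabolic trapping and applications in numerical analysis, *SIAM J. Math. Anal.* 52 (2020), 845–893.

[5] D. Lafontaine, E. A. Spence, J. Wunsch, For most frequencies, strong trapping has a weak effect in frequency-domain scattering, *Comm. Pure Appl. Math.* 74 (2021), 2025–2063.

[6] E. Lakshtanov, B. D. Sleeman, B. Vainberg, High frequency scattering by a classically invisible body, arXiv:1008.3469.

[7] E. Lakshtanov, B. Vainberg, A priori estimates for high frequency scattering by obstacles of arbitrary shape, arXiv:1011.5261.

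[8] A. Martinez, *An Introduction to Semiclassical and Microlocal Analysis*, Springer, 2002.

[9] F. L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, *St. Petersburg Math. J.* 5 (1994), 663–717.

[10] Yu. Safarov, D. Vassiliev, *The Asymptotic Distribution of Eigenvalues of Partial Differential Operators*, Amer. Math. Soc., 1997.

[11] J. Sjöstrand, Singularités analytiques microlocales, *Astérisque* 95 (1982).

[12] M. Watanabe, Scattering theory for bulk and surface waves in an impedance half-space, I: radiation conditions and a Rellich-type theorem, arXiv:2610.27885.

[13] A. N. Zemlyakov, A. B. Katok, Topological transitivity of billiards in polygons, *Math. Notes* 18 (1975), 760–764.
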